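\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvr}{\widetilde\varrho}
\newcommand{\tvt}{\widetilde\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\tvu}{\widetilde{\mathbf u}}
\newcommand{\vw}{\mathbf w}
\newcommand{\vg}{\mathbf g}
\newcommand{\vW}{\mathbf W}
\newcommand{\vo}{\mathbf o}
\newcommand{\cv}{\mathfrak c}
\newcommand{\tcv}{\widetilde{\mathfrak c}}
\newcommand{\wt}{\widetilde}
\newcommand{\Div}{\operatorname{div}}
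\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}

\begin{document}

\title{\bf Exponential synchronization of compressible\\ Rayleigh--B\'enard convection at any Mach number\\ without density measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that nudging finitely many measurements of the velocity and the temperature synchronizes the 3-D Navier--Stokes--Fourier system. The Mach, Froude and Rossby numbers are arbitrary, the density is neither observed nor nudged, and the initial error may be large. Given a regular observed solution, the nudged problem has a unique global strong solution, which converges to the observed one exponentially fast. The rate is inversely proportional to the nudging parameter, and this dependence is optimal.
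\end{abstract}

\section{Introduction}

Nudging, which goes back to Hoke and Anthes \cite{HA}, recovers the state of a system by relaxing a computed solution towards coarse measurements. Azouani, Olson, and Titi \cite{AOT} proved that for the 2-D incompressible Navier--Stokes equations one fixed finite set of measurements makes the error decay exponentially. Their theorem was extended to Boussinesq convection by Farhat, Jolly, and Titi \cite{FJT}, and, under a condition on the observations, to three dimensions by Biswas and Price \cite{BP}.

Less is known for compressible fluids, whose density obeys an equation without diffusion. Feireisl and Neves \cite{FN} proposed to nudge the velocity and the temperature in the Navier--Stokes--Fourier system. They obtained approximate tracking of weak solutions on bounded time intervals, for well--prepared data and vanishing Mach number. The synchronization takes place in the incompressible limit system, which is studied further in \cite{FGS}. At a fixed Mach number, Feireisl \cite{F} treated the barotropic system. There the density is measured and nudged as well, and the resolution depends on the required accuracy. Recovery of the density from the velocity was proved by Apte, Auroux, and Ramaswamy \cite{AAR} for a linearization about a constant state, and by Giesselmann, Gugat, and Kunkel \cite{GGK} for small solutions of the 1-D barotropic Euler equations whose velocity is measured everywhere.

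We prove that the scheme of \cite{FN} enjoys the full conclusion of \cite{AOT}, with no singular limit and no smallness assumption.

\subsection{Problem formulation}

Let $\Omega=\Omega_h\times(0,1)$, where $\Omega_h$ is a flat two--dimensional torus or a rectangle. The density $\vr$, the temperature $\vt$, and the velocity $\vu$ solve the \emph{Navier--Stokes--Fourier} (NSF) system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{n1}\\
\vr(\partial_t\vu+\vu\cdot\nabla\vu)+\vr\,\vo\times\vu+\varepsilon^{-2}\nabla p(\vr,\vt)&=\Div\bS(\vt,\nabla\vu)+\vr\mathbf f,\label{n2}\\
\cv(\vr,\vt)(\partial_t\vt+\vu\cdot\nabla\vt)-\Div(\kappa(\vt)\nabla\vt)&=\varepsilon^2\bS(\vt,\nabla\vu):\nabla\vu-\vt\,\partial_\vt p(\vr,\vt)\Div\vu,\label{n3}
\end{align}
where
\[
\bS(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I.
\]
By Gibbs' relation, \eqref{n3} is the balance of the internal energy $e$, with $\cv=\vr\,\partial_\vt e$. The Mach number $\varepsilon>0$ and the rotation vector $\vo$ are arbitrary. The force $\mathbf f(t,x)$ may include gravity and, in a box, the centrifugal force. We prescribe the boundary temperature and impose complete slip:
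\begin{equation}\label{bc}
\vt=\vt_B,\qquad \vu\cdot\mathbf n=0,\qquad(\bS\mathbf n)\times\mathbf n=0\qquad\text{on }\partial\Omega.
\end{equation}
We call \eqref{n1}--\eqref{bc} the \emph{observed system}.

\subsection{Continuous data assimilation problem}

The measurements are $I_\delta[\vu]$ and $I_\delta[\vt]$, where $I_\delta$ is an orthogonal projection in $L^2(\Omega)$ such that
\begin{equation}\label{int}
\|v-I_\delta[v]\|_{L^s(\Omega)}\le\delta\|v\|_{W^{1,s}(\Omega)},\qquad 2\le s\le4.
\end{equation}
Averaging over the cells of a uniform grid with mesh size comparable to $\delta$ is an example of finite rank. As in \cite{FN}, the \emph{synchronized system} for $(\tvr,\tvt,\tvu)$ consists of \eqref{n1}--\eqref{bc} with the terms
\begin{equation}\label{nud}
-\La\big(I_\delta[\tvu]-I_\delta[\vu]\big)\qquad\text{and}\qquad-\La\tvt\big(I_\delta[\tvt]-I_\delta[\vt]\big)
\end{equation}
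added to the right--hand sides of \eqref{n2} and \eqref{n3}, respectively. The equation of continuity is unchanged.

Theorem \ref{T} below states that, for $\La$ large and $\delta\La\le1$, this system is globally well posed and its solution approaches the observed one like $\exp(-ct/\La)$. We know of no earlier result on exact synchronization of the full system at an arbitrary Mach number.

The difficulty is that the relative energy method only bounds the growth of the density error, at a rate of order one, while the damping available for it is of order $1/\La$. Heuristically, for large $\La$ the velocity error obeys Darcy's law. The density error is then stirred by the observed flow, and slowly spread by a nonlinear Fokker--Planck operator. This operator need not be dissipative in $L^2$, but it contracts $L^1$. The proof makes this picture rigorous in four steps.
\begin{itemize}
\item In an initial layer of length $\La^{-1/2}$, the velocity and temperature errors become of size $1/\La$.
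\item Afterwards they are controlled by the density error. Here we use the effective viscous flux and estimates of material derivatives, in the spirit of Hoff \cite{Ho} and Lions \cite{Li}.
\item The effective flux defines a regularization $R$ of the ratio $r=\tvr/\vr$. The pair $(r,R)$ satisfies a dissipation inequality for \emph{every} convex entropy (Lemma \ref{Lent}). This is the key point. A level set iteration of Stampacchia's type \cite{St} then bounds the density uniformly in $t$ and $\La$.
\item An entropy close to the $L^1$ norm gives the decay. Its choice is motivated by the logarithmic estimates for noncoercive elliptic equations of Droniou \cite{Dr} and Boccardo \cite{Bo}.
\end{itemize}

Section \ref{S2} contains the hypotheses and the main results. The four steps are carried out in Sections \ref{S3}--\ref{S6}.

\section{Preliminaries, main results}\label{S2}

We write $\|\cdot\|_s$ for the norm in $L^s(\Omega)$ and $H^k=W^{k,2}(\Omega)$. Integrals without a specified domain are taken over $\Omega$.

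\subsection{Constitutive hypotheses}

We assume that $p\in C^3([0,\infty)\times(0,\infty))$ and that, for some $\gamma\ge1$,
\begin{equation}\label{h1}
c(1+\vr)^{\gamma-1}\le\partial_\vr p\le C(1+\vr)^{\gamma-1},\qquad|\partial_\vt p|\le C(1+\vr)^\gamma,
\end{equation}
with $c,C>0$ locally uniform in $\vt>0$. Further,
\begin{equation}\label{h2}
\begin{gathered}
\cv=\vr\,c_v(\vr,\vt)+4a\vt^3,\qquad a\ge0,\qquad0<c_v\in C^2([0,\infty)\times(0,\infty)),\\
\mu,\eta,\kappa\in C^2(0,\infty),\qquad\mu>0,\quad\eta\ge0,\quad\kappa>0.
\end{gathered}
\end{equation}

\begin{Remark}
The perfect gas $p=\vr\vt$ is included, with $\gamma=1$. So is the law $p=\vt^{5/2}\mathcal P(\vr\vt^{-3/2})+\frac a3\vt^4$ of \cite{FN} with $\mathcal P$ smooth, with $\gamma=5/3$. Indeed, under the hypotheses of \cite{FN}, $\mathcal P'>0$, $0<\frac53\mathcal P(s)-s\mathcal P'(s)\le Cs$, and $\mathcal P(s)s^{-5/3}$ decreases to a positive limit.
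\end{Remark}

\subsection{Observed and synchronized solutions}

For $M\ge1$ and $0<T\le\infty$, we say that a solution of the observed system belongs to $\mathcal O(M,T)$ if $\vr,\vt\ge1/M$ and
\[
\|(\vr,\mathbf f)\|_{W^{1,\infty}((0,T)\times\Omega)}+\|(\vt,\vu)\|_{W^{2,\infty}((0,T)\times\Omega)}+|\vo|\le M.
\]
For example, every smooth stationary or time--periodic flow without vacuum, stable or not, belongs to some $\mathcal O(M,\infty)$.

\begin{Definition}[\bf Admissible data]\label{Ddata}
The data $(\tvr_0,\tvt_0,\tvu_0)$ are \emph{admissible} if they satisfy \eqref{bc}, if $\tvr_0,\tvt_0\ge1/M$ and $\int\tvr_0=\int\vr(0)$, and if one of the following holds:
\begin{itemize}
\item[(a)] $\|(\tvr_0,\tvt_0,\tvu_0)\|_{W^{2,\infty}}\le M$, and $\nabla\tvr_0\cdot\mathbf n=0$ on $\partial\Omega$;
\item[(b)] $\|\tvr_0\|_{W^{1,4}}+\|U_0\|_{H^2}+\La\|U_0\|_2\le M$, where $U_0=(\tvu_0-\vu(0),\tvt_0-\vt(0))$.
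\end{itemize}
\end{Definition}

Both systems conserve mass, so the condition on $\int\tvr_0$ is necessary for synchronization. In case (a) nothing else about the observed solution needs to be known. One may start from rest, with constant density and any positive $W^{2,\infty}$ extension of $\vt_B$.

A \emph{strong solution} of the synchronized system on $[0,T)$ is one with $\tvr,\tvt>0$ in $[0,T)\times\overline\Omega$ and
\[
\tvr\in C([0,\tau];W^{1,4}),\qquad(\tvt,\tvu)\in L^2(0,\tau;W^{2,4})\cap W^{1,2}(0,\tau;L^4)\qquad\text{for all }\tau<T.
\]

\subsection{Main results}

\begin{Theorem}[\bf Exponential synchronization]\label{T}
Assume \eqref{h1}, \eqref{h2}, and let $M\ge1$. There are positive constants $\La_0,c,C$, depending only on $M$, $\Omega$, $\varepsilon$, and the constitutive functions, with the following property.

Let $0<T\le\infty$ and $(\vr,\vt,\vu)\in\mathcal O(M,T)$. Let $I_\delta$ satisfy \eqref{int}, and let
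\[
\La\ge\La_0,\qquad\delta\La\le1.
\]

Then for any admissible data the synchronized system has a unique strong solution on $[0,T)$. It satisfies $\tvr+\tvt+\tvt^{-1}+|\tvu|\le C$ and
\begin{equation}\label{main}
\|(\tvr-\vr)(t)\|_2+\|(\tvt-\vt)(t)\|_{H^1}+\|(\tvu-\vu)(t)\|_{H^1}\le C\exp(-ct/\La),\qquad0\le t<T.
\end{equation}
If $T=\infty$, the three errors also decay exponentially in $L^\infty(\Omega)$, with constants depending on $\La$.
\end{Theorem}

The parameters $\La$ and $\delta$ depend neither on $T$ nor on the desired accuracy. In particular, the compressible flow is determined by finitely many scalar measurements.

\begin{Corollary}[\bf Determining measurements]\label{C}
There is $\delta_0(M)>0$ such that the following holds for $\delta\le\delta_0$. If two solutions in $\mathcal O(M,\infty)$ of the same observed system have the same total mass and the same measurements $I_\delta[\vu]$, $I_\delta[\vt]$ for $t\ge0$, then their difference decays exponentially. If they exist for all $t\in\mathbb R$, with the same bound $M$ and equal measurements, then they coincide.
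\end{Corollary}

In contrast with \cite{AOT}, strong nudging slows the convergence down. Compare the related observation in \cite{GGK}.

\begin{Proposition}[\bf Optimality of the time scale]\label{P}
In the setting of Theorem \ref{T}, let $\varphi$ be a Lipschitz solution of $\partial_t\varphi+\vu\cdot\nabla\varphi=0$. Then
\begin{equation}\label{slow}
\Big|\Big[\int(\tvr-\vr)\varphi\Big]_0^t\Big|\le C(t/\La)^{1/2}\sup_{[0,t]}\|\nabla\varphi\|_2.
\end{equation}
\end{Proposition}

Take data of type (a) and $\varphi(0)=\tvr_0-\vr(0)\ne0$. If $\vu=0$, then \eqref{slow} shows that half of the density error survives for a time proportional to $\La$. Thus the exponent in \eqref{main} is optimal up to the constant $c$. For any $\vu$, \eqref{slow} shows that the density error at a fixed time does not vanish as $\La\to\infty$.

\begin{Remark}[\bf Forecast]
Suppose that nudging stops at a time $T'<T$. By Theorem \ref{T}, the relative energy at $T'$ is at most $C\exp(-2cT'/\La)$. Consider any continuation that obeys the Gr\"onwall estimate for the relative energy on which weak--strong uniqueness is based, see \cite{FNo,CF}. Its relative energy at a later time $t<T$ is at most $C\exp(C(t-T')-2cT'/\La)$.
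\end{Remark}

\begin{Remark}[\bf Scope]
The observed solution is assumed to be regular, and we make no claim about weak solutions of the synchronized system. The proof uses flat walls with complete slip, so the no--slip lateral wall of \cite{FN} is not covered.
\end{Remark}

The remaining sections prove these results. No cancellation between \eqref{n2} and \eqref{n3} is used, so we put $\varepsilon=1$ in the notation. We write $I=I_\delta$. The constants $c,C$ have the dependence stated in Theorem \ref{T}.

We extend scalars by even reflection across the walls, and velocities with odd normal and even tangential components. For Dirichlet problems we use odd reflection. Elliptic estimates and integrations by parts are performed on the resulting flat torus. In particular, $\|\nabla\mathbf v\|_s\le C(\|\Div\mathbf v\|_s+\|\Curl\mathbf v\|_s)$ for $1<s<\infty$, and $\int\bS(\vt,\nabla\mathbf v):\nabla\mathbf v\ge(\min\mu)\|\nabla\mathbf v\|_2^2$, whenever $\mathbf v\cdot\mathbf n=0$ on $\partial\Omega$.

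\section{Local existence and the initial layer}\label{S3}

Put
\[
\sigma=\tvr-\vr,\qquad\vw=\tvu-\vu,\qquad z=\tvt-\vt,\qquad U=(\vw,z),\qquad\nu=\tfrac43\mu+\eta.
\]
A tilde on a constitutive function means evaluation at $(\tvr,\tvt)$. The error $U$ satisfies homogeneous boundary conditions and
\begin{equation}\label{par}
\partial_tU-\cA\nabla^2U+\La\cN U=\mathcal R+\La\cN(U-IU),
\end{equation}
where
\[
\cA\nabla^2U=\Big(\frac{\wt\mu\Delta\vw+(\wt\nu-\wt\mu)\nabla\Div\vw}{\tvr},\ \frac{\wt\kappa\Delta z}{\tcv}\Big),\qquad\cN U=\Big(\frac{\vw}{\tvr},\ \frac{\tvt z}{\tcv}\Big).
\]
Here $|\mathcal R|\le C(1+|\nabla\tvr|+|\nabla U|^2)$ as long as $U$ is bounded and $\tvr,\tvt$ stay in a compact subset of $(0,\infty)$.

Let $\|U\|_{\bE(\tau)}$ be the norm of $|\partial_tU|+|\nabla^2U|+\La|U|$ in $L^2(0,\tau;L^4)$. If $U(0)=0$, then
\begin{equation}\label{emb}
\sup_{[0,\tau]}\big(\|U\|_{W^{1,4}}+\La^{1/2}\|U\|_4\big)+\La^{1/8}\|\nabla U\|_{L^2(0,\tau;L^\infty)}\le C\|U\|_{\bE(\tau)}.
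\end{equation}
Suppose that $\cA_*,\cN_*$ are evaluated at a time--independent density and temperature, bounded in $W^{1,4}$ and away from zero. Then the linear problem with $U(0)=0$ is uniquely solvable and has maximal regularity,
\begin{equation}\label{mr}
\|U\|_{\bE(\tau)}\le C\|\partial_tU-\cA_*\nabla^2U+\La\cN_*U\|_{L^2(0,\tau;L^4)},\qquad\tau\le1,
\end{equation}
see \cite{DHP}. The constant does not depend on $\La$ when $\La$ is large. Indeed, this holds for constant coefficients by Mikhlin's theorem, and the commutators with a fixed partition of unity have relative size $O(\La^{-1/2})$.

\subsection{Local existence}

\begin{Lemma}\label{Lloc}
Let $\tvr_0\in W^{1,4}$, let $U_0\in H^2$ satisfy the boundary conditions, and let $\tvr_0,\tvt_0>0$ in $\overline\Omega$. Then there is a unique local strong solution, and $\partial_tU\in C_tL^2\cap L^2_tH^1$. The solution can be continued as long as $\tvr,\tvt$ stay away from zero, $\tvr$ stays bounded in $W^{1,4}$, and $U$ stays bounded in $L^\infty_tH^2$ or in $\bE$.
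\end{Lemma}

\begin{proof}
The argument is the usual one, and its constants may depend on $\La$ and on the data. Let $U^*$ solve the heat equation with datum $U_0$. Since $\|\nabla^2U^*(t)\|_4\le Ct^{-3/8}\|U_0\|_{H^2}$, we have $\|U^*\|_{\bE(\tau)}\to0$ as $\tau\to0$, uniformly for bounded data.

Given $V$ with $V(0)=U_0$ and $\|V-U^*\|_{\bE(\tau)}\le\beta$, solve the equation of continuity with the corresponding velocity. As $\tau\to0$, the density stays bounded in $W^{1,4}$ and tends to $\tvr_0$ uniformly. Freeze the coefficients on the left of \eqref{par} at $t=0$, move the differences to the right, and evaluate the right--hand side at $V$. By \eqref{emb} and interpolation, its norm in $L^2(0,\tau;L^4)$ is at most $C\beta^2+o(1)$. By \eqref{mr}, the solution operator maps the ball into itself if first $\beta$ and then $\tau$ is small. It is weakly continuous by the Aubin--Lions lemma, so it has a fixed point.

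Next, subtract the equations for two solutions and multiply by the differences of the unknowns. Diffusion controls the gradients of the differences of $\tvu$ and $\tvt$. The other terms are bounded by a small multiple of this dissipation, plus the squared $L^2$ distance times $C(1+\|\nabla U\|_\infty^2+\|\partial_tU\|_4^2)$, summed over both solutions. This factor is integrable in time, and uniqueness follows.

The same estimate compares the solution with the constant state $(\tvr_0,U_0)$, whose residual is bounded in $L^2$. It shows that their distance at time $s$ is $O(s)$. Applied to the solution and its shift by $s$, the estimate then gives $\partial_tU\in L^\infty_tL^2\cap L^2_tH^1$. Continuity in $L^2$ follows from the differentiated equations. By \eqref{par}, a bound in $\bE$ thus implies a bound in $L^\infty_tH^2$, and the latter gives a uniform existence time.
\end{proof}

\subsection{Initial layer}

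\begin{Lemma}\label{Llay}
Let the data be of type (a), let $\La$ be large, and put $t_1=\La^{-1/2}$. The solution exists on $[0,t_1]\cap[0,T)$, and on this interval
\[
\tvr,\tvt\ge c,\qquad\|\tvr\|_{W^{1,4}}+\|U\|_{W^{1,4}}\le C,\qquad\|U\|^2_{L^2_tL^2}\le C/\La.
\]
If $T>t_1$, there is a time in $[t_1/2,t_1]$ at which the solution is an admissible datum of type (b), with $M$ replaced by $C$.
\end{Lemma}

\begin{proof}
Let $U^0=(\vw^0,z^0)$ solve the ordinary differential equation $\partial_tU^0+\La\cN^0U^0=0$, $U^0(0)=U_0$. The superscript on $\cN^0$ and $\cA^0$ means evaluation at $(\tvr_0,\vt(0)+z^0)$. The function $\vt(0)+z^0$ stays between $\vt(0)$ and $\tvt_0$. Differentiating the equation in $x$ gives $\|U^0(t)\|_{W^{2,\infty}}\le Ce^{-c\La t}$. Since $\vw^0=e^{-\La t/\tvr_0}\vw(0)$ and $\nabla\tvr_0\cdot\mathbf n=0$, the profile $U^0$ satisfies the boundary conditions.

The remainder $U^1=U-U^0$ vanishes at $t=0$ and solves $\partial_tU^1-\cA^0\nabla^2U^1+\La\cN^0U^1=\mathcal F$, with
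\[
\mathcal F=\mathcal R+\cA\nabla^2U^0+\La\cN(U-IU)+(\cA-\cA^0)\nabla^2U^1-\La(\cN-\cN^0)(U^0+U^1).
\]
Put $n(t)=\|U^1\|_{\bE(t)}$. As functions of time with values in $L^\infty$, the coefficients $\cA^0,\cN^0$ have total variation at most $C$. Split time into a number of intervals $[s_i,s_{i+1}]$, independent of $\La$, on which they oscillate little. Apply \eqref{mr} on $(0,t)$ with the coefficients frozen at $s_i$. For $t\in[s_i,s_{i+1}]$ this gives
\[
n(t)\le C\|\mathcal F\|_{L^2(0,t;L^4)}+\tfrac12n(t)+Cn(s_i).
\]
By induction, $n(t)\le C\|\mathcal F\|_{L^2(0,t;L^4)}$.

Suppose that $t\le t_1$ and $n(t)\le\La^{-1/8}$. By \eqref{emb} and the equation of continuity, the claimed bounds hold up to time $t$, and $\|\tvr(t)-\tvr_0\|_\infty\le C(t+t^{1/2}\La^{-1/8}n(t))$. Moreover,
\[
|\cA-\cA^0|+|\cN-\cN^0|\le C(|\tvr-\tvr_0|+t+|U^1|)\le C\La^{-1/8}.
\]
Using \eqref{int}, \eqref{emb}, and $\delta\La\le1$, we obtain
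\[
n(t)^2\le Ct_1+C\La^{-1/4}n(t)^2+C\int_0^t\La e^{-2c\La s}n(s)^2\,{\rm d}s,
\]
where the integral comes from the term $\La|U^1||U^0|$. Gr\"onwall's lemma yields $n^2\le Ct_1=C\La^{-1/2}$, which improves the assumed bound. So the solution exists up to $\min\{t_1,T\}$. If $T>t_1$, then at some time in $[t_1/2,t_1]$ we have $\|\nabla^2U^1\|_4+\La\|U^1\|_4\le Cn(t_1)t_1^{-1/2}\le C$, while $\|U^0\|_{W^{2,\infty}}\le C/\La$.
\end{proof}

After shifting time and enlarging $M$, \emph{we assume from now on that the data are of type (b)}.

\section{Estimates of the velocity and the temperature}\label{S4}

A dot denotes the derivative $\partial_t+\tvu\cdot\nabla$. Subtracting the two systems gives
\begin{equation}\label{err}
\tvr\dot\vw-\Div A_1=B_1-\La I\vw,\qquad\tcv\dot z-\Div A_2=B_2-\La\tvt Iz,
\end{equation}
where
\begin{align*}
A_1&=\bS(\tvt,\nabla\tvu)-\bS(\vt,\nabla\vu)-(\wt p-p)\mathbb I,\qquad A_2=\nabla\zeta,\qquad\zeta=\int_\vt^{\tvt}\kappa(s)\,{\rm d}s,\\
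B_1&=-\sigma(\partial_t\vu+\vu\cdot\nabla\vu+\vo\times\vu-\mathbf f)-\tvr(\vw\cdot\nabla\vu+\vo\times\vw),\\
B_2&=-(\tcv-\cv)(\partial_t\vt+\vu\cdot\nabla\vt)-\tcv\,\vw\cdot\nabla\vt+\bS(\tvt,\nabla\tvu):\nabla\tvu-\bS(\vt,\nabla\vu):\nabla\vu\\
&\quad-\tvt\,\wt{\partial_\vt p}\Div\tvu+\vt\,\partial_\vt p\Div\vu.
\end{align*}
Set
\[
r=\frac{\tvr}{\vr},\qquad X=\int\big(\tvr|\dot\vw|^2+\tcv\dot z^2\big),\qquad Y=\La\|\dot U\|_2^2+\|\nabla\dot U\|_2^2,\qquad Z=\|\sigma\|_2+X^{1/2}.
\]
By (b) and \eqref{err}, at $t=0$ we have $r+X\le C$ and $\|z\|_{W^{1,4}}\le C\La^{-1/8}$. Let $K$ be a large constant, to be fixed in terms of $M$. We work on a time interval starting at $0$ on which
\begin{equation}\label{boot}
r\le K,\qquad X\le K,\qquad\|z\|_\infty\le\frac1{2M},\qquad\|\nabla z\|_4\le1,
\end{equation}
and we shall show that these inequalities are strict. The constants $c,C$ do \emph{not} depend on $K$, while $C_K$ may. The parameter $\La$ is always taken large in terms of $M$ and $K$. Note that $Z\le C_K$.

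\subsection{Effective flux and elliptic estimates}

Define
\[
P(s)=P(t,x,s)=p(s\vr,\tvt)-p(\vr,\tvt)\quad\text{for }0\le s\le K,
\]
and continue $P$ to $s\in\mathbb R$ with slope $1$. Let $\bar s$ be the point of $[0,K]$ nearest to $s$. By \eqref{h1}, $\partial_sP$ is comparable to $(1+s)^{\gamma-1}$ on $(0,K)$, and for all $s$
\begin{equation}\label{Pb}
c\le\partial_sP\le CK^{\gamma-1},\qquad|(\nabla_xP)(s)|\le\min\{C(1+\bar s)^\gamma,\,C_K|s-1|\}+C_K|\nabla z|.
\end{equation}
Put
\[
Q=P(r)-\wt\nu\Div\vw,\qquad\vW=\wt\mu\Curl\vw.
\]
Since $\Div\bS(\tvt,\nabla\vw)=\nabla(\wt\nu\Div\vw)-\Curl\vW+2\sum_j\partial_j\wt\mu\,\nabla w_j-2\Div\vw\,\nabla\wt\mu$, the first equation in \eqref{err} reads
\begin{equation}\label{M}
\La\vw+\nabla Q+\Curl\vW=\vg,
\end{equation}
where
\begin{equation}\label{g}
|\vg|\le C\big(|\sigma|+|\nabla\vw|+\La|\vw-I\vw|+|z|+|\nabla z|+\tvr|\vw|\big)+C\big(\tvr|\dot\vw|+|\nabla z||\nabla\vw|\big).
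\end{equation}
We split $\vg=\vg'+\vg''$ according to the two brackets in \eqref{g}.

\begin{Lemma}\label{Lell}
Under \eqref{boot}, the following estimates hold:
\begin{gather}
\La^{1/2}\big(\|\vw\|_2+\|\vw\Div\vw\|_2\big)+\|\nabla\vw\|_2+\|\nabla\vw\|_4^2+\|\vg\|_2\le C_KZ,\label{e1}\\
\La\|z\|_2+\La^{1/4}\|z\|_\infty+\La^{1/8}\|\nabla z\|_4+\|z\|_{H^2}\le C_KZ,\label{e2}\\
\|\nabla\vw\|_6+\La^{1/8}\|\vw\|_\infty\le C_K,\qquad\|\nabla\vw\|_4+\|\vg'\|_4\le CK^\gamma,\label{e3}\\
\|\vg''\|_2\le C_K(X^{1/2}+\La^{-1/2}),\qquad\|\vg''\|_4+\|\nabla z\|_{12}\le C_K\La^{-1/8}(1+Y^{1/2}),\label{e4}\\
\La\|\vw\|_2+\La^{1/2}\|\vW\|_2\le C(\|\vg\|_2+\|\nabla Q\|_2),\qquad\La^{1/2}\|\vw\|_4\le C(K^\gamma+\|\vg\|_4).\label{e5}
\end{gather}
Moreover, for every $k\in\mathbb R$,
\begin{equation}\label{e6}
\max(\pm Q)\le k+C\La^{3/4}\|(\pm P(r)-k)_+\|_2+C\La^{-1/8}\|\vg\|_4.
\end{equation}
\end{Lemma}

\begin{proof}
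\emph{Velocity.} The divergence of \eqref{M} shows that $Q=Q_1+Q_2$, where
\begin{equation}\label{Qeq}
\frac\La{\wt\nu}Q_1-\Delta Q_1=\frac\La{\wt\nu}P(r),\qquad\frac\La{\wt\nu}Q_2-\Delta Q_2=-\Div\vg.
\end{equation}
Testing with powers of $Q_1$ and with $Q_2$ gives
\[
\|Q_1\|_s\le C\|P(r)\|_s\ \ (2\le s\le\infty),\quad\|\nabla Q_1\|_2\le C\La^{1/2}\|P(r)\|_2,\quad\La^{1/2}\|Q_2\|_2+\|\nabla Q_2\|_2\le C\|\vg\|_2.
\]
Testing \eqref{M} with $\Curl\vW$ gives $\La^{1/2}\|\vW\|_2+\|\Curl\vW\|_2\le C\|\vg\|_2$, and hence the first part of \eqref{e5}. Also $\|\Div\vW\|_2\le C\|\nabla\tvt\|_4\|\vW\|_4\le C\|\vW\|_2^{1/4}\|\vW\|_{H^1}^{3/4}$, so $\|\vW\|_{H^1}\le C\|\vg\|_2$. By interpolation,
\begin{equation}\label{ws}
\begin{aligned}
\|\nabla\vw\|_s&\le C\|P(r)\|_s+C\La^{\frac14-\frac3{2s}}\|\vg\|_2\qquad(2\le s\le6),\\
\La^{1/2}\|\vw\|_2&\le C\|P(r)\|_2+C\La^{-1/2}\|\vg\|_2.
\end{aligned}
\end{equation}
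From \eqref{g}, \eqref{int}, and \eqref{boot} we get $\|\vg\|_2\le C_K(1+\|\vw\|_{W^{1,4}})\le C_K(1+\La^{-1/8}\|\vg\|_2)$. Thus $\|\vg\|_2\le C_K$. The bounds on $\vw$ in \eqref{e3} follow, because $\|\vw\|_\infty\le C\|\vw\|_2^{1/4}\|\vw\|_{W^{1,6}}^{3/4}$. As $\|\sigma\|_4^2\le C_K\|\sigma\|_2$, we also have
\[
\|\vw\|_{H^1}+\|\nabla\vw\|_4^2\le C_K(\|\sigma\|_2+\La^{-1/4}\|\vg\|_2),\qquad\|\vg\|_2\le C_K(Z+\|\vw\|_{H^1}+\|z\|_{W^{1,4}}).
\]

\emph{Temperature.} The function $\zeta$ vanishes on $\partial\Omega$ and solves
\[
\La b\zeta-\Delta\zeta=F:=-\tcv\dot z+B_2+\La\tvt(z-Iz),\qquad c\le b\le C.
\]
For this linear problem, testing with $|\zeta|^{s-2}\zeta$ and the Calder\'on--Zygmund estimate give
\begin{equation}\label{res}
\La\|\zeta\|_s+\|\zeta\|_{W^{2,s}}\le C\|F\|_s,\qquad s=2,3.
\end{equation}
Here $|z|$ and $|\zeta|$ are comparable, and $|\nabla z|\le C(|\nabla\zeta|+|\zeta|)$. Hence $\|z\|_{W^{1,4}}\le C\La^{-1/8}\|F\|_2$, while $\|F\|_2\le C_K(Z+\|z\|_{H^1}+\La^{-1/4}\|\vg\|_2)$. Combining these bounds with the preceding ones gives $\|F\|_2+\|\vg\|_2\le C_KZ$. This proves \eqref{e1}--\eqref{e3}. For the product in \eqref{e1}, we used that $\wt\nu\Div\vw=(P(r)-Q_1)-Q_2$, with $|P(r)-Q_1|\le C_K$ and $\La^{1/2}\|Q_2\|_2\le C_KZ$.

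By \eqref{e3}, $\|F+\tcv\dot z\|_3\le C_K$. Apply \eqref{res} to the two parts of $F$ separately, and then to $F$ itself with $s=3$. Interpolation gives
\[
\|\nabla z\|_3\le C_K(\La^{-1/2}+\La^{-1/4}X^{1/2}),\qquad\|\nabla z\|_{12}\le C_K\La^{-1/8}(1+\|\dot z\|_3).
\]
Together with $\|\nabla\vw\|_6\le C_K$ and $\|\dot U\|_4\le C\La^{-1/8}Y^{1/2}$, this proves \eqref{e4}.

\emph{Remaining bounds.} Testing \eqref{M} with $|\vw|^2\vw$ gives
\[
\La\|\vw\|_4^2\le C(\|Q\|_4+\|\vW\|_4)\|\nabla\vw\|_4+\|\vg\|_4\|\vw\|_4,
\]
which proves the second part of \eqref{e5}. Finally, let $\mathcal G>0$ be the kernel of $(\lambda-\Delta)^{-1}$ on the torus, with $\lambda=\La/\max\wt\nu$. Then $\|\mathcal G\|_2\le C\La^{-1/4}$ and $\|\nabla\mathcal G\|_{4/3}\le C\La^{-1/8}$. The maximum principle, applied to $Q-k+\mathcal G*\Div\vg$, yields
\[
Q-k\le C\La\,\mathcal G*(P(r)-k)_++C\|\mathcal G*\Div\vg\|_\infty.
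\]
The same argument applies to $-Q$, and \eqref{e6} follows.
\end{proof}

\subsection{Material derivatives}

\begin{Lemma}\label{Lmat}
Under \eqref{boot},
\begin{equation}\label{Xin}
X'+cY\le C_K\|\sigma\|_2^2,\qquad\La X\le C_KY.
\end{equation}
Consequently,
\begin{equation}\label{Xb}
X(t)\le X(0)e^{-\La t/C_K}+C_K/\La,\qquad\int_t^{t+1}Y\le C_K.
\end{equation}
\end{Lemma}

Here and below, time integrals are restricted to the interval under consideration.

\begin{proof}
Both equations in \eqref{err} have the form $m\dot v-\Div A=B-\La\theta Iv$, with $(v,m,\theta)=(\vw,\tvr,1)$ or $(z,\tcv,\tvt)$. Since the walls are flat and $\tvu$ is tangential, the dot preserves the conditions $\vw\cdot\mathbf n=0$ and $z=0$. We may therefore differentiate the weak formulation along the flow and test with $\dot v$; Lemma \ref{Lloc} provides the necessary regularity. The result is
\begin{multline*}
\frac12\ddt\int m|\dot v|^2+\frac12\int(\dot m+m\Div\tvu)|\dot v|^2+\int\big(\dot A+A\Div\tvu-A\nabla^t\tvu\big):\nabla\dot v\\
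=\int(\dot B+B\Div\tvu)\cdot\dot v-\La\int\big(\partial_t(\theta Iv)\cdot\dot v-\theta Iv\cdot(\tvu\cdot\nabla\dot v)\big).
\end{multline*}
We call a term \emph{harmless} if it is bounded by $C_K(Z+\La^{-1/8}Y^{1/2})Y^{1/2}$. Recall that $\|\dot U\|_4\le C\La^{-1/8}Y^{1/2}$.

Put $j=1+|\nabla\vw|$ and $\mathfrak a=|\sigma|+|U|+|\nabla U|$. By Lemma \ref{Lell}, $\|j\|_4\le C_K$ and $\|j\mathfrak a\|_2\le C_KZ$. We have $\dot\sigma=-\sigma\Div\vu-\tvr\Div\vw-\vw\cdot\nabla\vr$, and the dots of $\vr,\vt,\vu$ and of the first derivatives of $\vt,\vu$ are bounded. Hence
\begin{align*}
|\dot A_1-\bS(\tvt,\nabla\dot\vw)|+|\dot A_2-\wt\kappa\nabla\dot z|+j(|A_1|+|A_2|)&\le C_K\big(j\mathfrak a+(j+|\nabla z|)|\dot z|\big),\\
|\dot B_1|+j|B_1|&\le C_K(j\mathfrak a+|\dot\vw|),\\
|\dot B_2|+j|B_2|&\le C_K\big(j^2(\mathfrak a+|\dot z|)+j|\nabla\dot\vw|+|\dot\vw|\big).
\end{align*}
By H\"older's inequality, all these terms contribute harmlessly. The factor $\dot m+m\Div\tvu$ vanishes for $m=\tvr$. For $m=\tcv$ it is at most $C_K(j+\tcv|\dot z|)$ in modulus, by \eqref{h2}. Its contribution is bounded by $C_K(1+X^{1/2})\|\dot z\|_4^2$, which is harmless.

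In the nudging term, write $Iv=v-(v-Iv)$. The first part gives
\[
-\La\int\theta|\dot v|^2-\La\int(\dot\theta+\theta\Div\tvu)\,v\cdot\dot v.
\]
For $v=\vw$, the last term is harmless by \eqref{e1}. For $v=z$, it is at most $C\La\int|z|(j+|\dot z|)|\dot z|\le C_K(Z\|\dot z\|_4+\La^{-1/4}Y)$, by \eqref{e2}. Since $I$ is symmetric, the second part equals
\[
\La\int\Big(\partial_t\theta\,(v-Iv)\cdot\dot v+\partial_tv\cdot\big(\theta\dot v-I[\theta\dot v]\big)-\theta(v-Iv)\cdot(\tvu\cdot\nabla\dot v)\Big).
\]
As $\delta\La\le1$, this is bounded by
\[
C_K\Big(\|v\|_{H^1}(1+\|\dot z\|_4)\|\dot v\|_4+(\|\dot v\|_2+\|v\|_{H^1})\|\dot v\|_{H^1}\Big),
\]
which is harmless too.

Adding the two identities and absorbing, we find $X'+cY\le C_KZ^2\le C_K(\|\sigma\|_2^2+X)$. Since $X\le C_KY/\La$, the lemma follows.
\end{proof}

By \eqref{e2} and \eqref{Xb}, the last three inequalities in \eqref{boot} are strict once $K>X(0)+1$ and $\La$ is large. It remains to bound $r$.

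\section{Upper bound on the density, global existence}\label{S5}

\subsection{Entropy inequalities}

Define $R=R(t,x)$ by
\[
P(R)=Q,\qquad\text{so that}\qquad\wt\nu\Div\vw=P(r)-P(R).
\]
Unlike $r$, this function has a gradient that is controlled by the equations. Put
\[
\cD=\|\nabla R\|_2^2+\La\|r-R\|_2^2,\qquad\cE=\La^{-1/4}\cD+X.
\]
Since $\int\vr(r-1)=0$, Poincar\'e's inequality gives $\|\sigma\|_2^2+\|R-1\|_2^2\le C\cD$.

\begin{Lemma}\label{Lent}
Let $G:\mathbb R\to\mathbb R$ be Lipschitz and nondecreasing, and let $sh'(s)-h(s)=G(s)$ on $(0,K]$. Under \eqref{boot},
\begin{multline}\label{ent}
\La\ddt\int\vr h(r)+c\int G'(R)\,\partial_sP(R)\,|\nabla R|^2+c\La\int(G(r)-G(R))(r-R)\\
\le C\int\frac{G'(R)}{\partial_sP(R)}|\mathbf V|^2+C\La\int\frac{G(r)-G(R)}{r-R}|\vw|^2,
\end{multline}
where $\mathbf V=\vg+\nabla\log\vr\times\vW-(\nabla_xP)(R)$. Moreover,
\begin{gather}
\La\|\vw\|_2^2+\|\nabla\vw\|_2^2\le C_K(\cD+X)/\La,\label{wD}\\
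|\mathbf V|\le\min\{C(1+\bar R)^\gamma,\,C_K|R-1|\}+\mathfrak e,\qquad\|\mathfrak e\|_2^2+\La\|\vw\|_2^2\le C_K\cE.\label{V}
\end{gather}
\end{Lemma}

\begin{proof}
The two equations of continuity give
\begin{equation}\label{req}
\dot r=-\frac r\vr\Div(\vr\vw),\qquad\partial_t\vr+\Div(\vr\tvu)=\Div(\vr\vw).
\end{equation}
The observed velocity therefore drops out of the balance of $\vr h(r)$:
\[
\ddt\int\vr h(r)=-\int G(r)\Div(\vr\vw)=-\int(G(r)-G(R))(\vr\Div\vw+\vw\cdot\nabla\vr)+\int\vr\vw\cdot\nabla G(R).
\]
By monotonicity, $(G(r)-G(R))\Div\vw\ge c(G(r)-G(R))(r-R)$. In the last integral we substitute \eqref{M}. Using
\[
\vr\Curl\vW=\Curl(\vr\vW)-\nabla\vr\times\vW,\qquad\nabla Q=\partial_sP(R)\nabla R+(\nabla_xP)(R),
\]
we obtain
\[
\La\int\vr\vw\cdot\nabla G(R)=\int\vr\,G'(R)\,\nabla R\cdot\big(\mathbf V-\partial_sP(R)\nabla R\big).
\]
Young's inequality now gives \eqref{ent}.

Next, $Z^2\le C(\cD+X)$, and $\|\nabla Q\|_2^2\le C_K(\cD+X)$ by \eqref{Pb} and \eqref{e2}. Thus \eqref{wD} follows from \eqref{e5}, \eqref{e1}, and $|\Div\vw|\le C_K|r-R|$. Finally, $|\sigma|\le C(|\bar R-1|+|r-R|)$. By \eqref{g} and \eqref{Pb}, the pointwise bound in \eqref{V} holds with
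\[
\|\mathfrak e\|_2\le C_K\big(\|r-R\|_2+\|\vw\|_{H^1}+\|z\|_{W^{1,4}}+X^{1/2}\big),
\]
and the right--hand side is at most $C_K\cE^{1/2}$ by \eqref{wD} and \eqref{e2}.
\end{proof}

As a first application, take $G(s)=s-1$ and put $\cH=\int\vr(r\log r-r+1)$. Then $C_K^{-1}\|\sigma\|_2^2\le\cH\le C\|\sigma\|_2^2$. Since $\|R-1\|_2^2\le C\|\sigma\|_2^2+2\cD/\La$, the lemma gives
\begin{equation}\label{H}
\La\cH'+c\cD\le C_K(\|\sigma\|_2^2+X).
\end{equation}

\subsection{A moment bound independent of $K$}

Let $q=40\gamma$, $h(s)=s^q$, $G(s)=(q-1)\bar s^{\,q}$, and $\Phi=\bar R^{(q+\gamma)/2}$. By \eqref{ent} and \eqref{V},
\[
\La\ddt\int\vr r^q+c\|\nabla\Phi\|_2^2\le C(1+\|\Phi\|_2^2)+C_K\cE.
\]
By interpolation, $\|\Phi\|_2^2\le\alpha\|\nabla\Phi\|_2^2+C_\alpha\|\bar R\|_1^{q+\gamma}$ for any $\alpha>0$. Conservation of mass and $0\le r,\bar R\le K$ give
\[
\|\bar R\|_1^{q+\gamma}\le C+C_K\|r-R\|_2^2,\qquad\int\vr r^q\le C(1+\|\Phi\|_2^2)+C_K\|r-R\|_2^2.
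\]
Hence $\La\ddt\int\vr r^q+\int\vr r^q\le C+C_K\cE$. Adding $\La^{-1/8}$ times \eqref{H} absorbs the term $\La^{-1/4}\cD$ in $\cE$. So $S=\int\vr r^q+\La^{-1/8}\cH$ satisfies $\La S'+S\le C+C_K\La^{-1/8}+C_KX$. By \eqref{Xb},
\begin{equation}\label{mom}
\sup_t\int r^q\le C.
\end{equation}

\subsection{Level sets}

Let again $t_1=\La^{-1/2}$. By \eqref{e6}, \eqref{e3}, and \eqref{e4}, $\|\Div\vw\|_\infty+\|\vw\|_\infty\le C_K(1+Y^{1/2})$. Integrating \eqref{req} along the trajectories of $\tvu$ and using \eqref{Xb}, we get
\[
r\le2\max r(0)\le K^{1/2}\quad\text{for }t\le t_1,
\]
if $K$ is large. From now on let $t\ge t_1$, so that $X\le C_K/\La$. For $k\ge K^{1/2}$ put
\[
m(k)=\sup_{t\ge t_1}\big|\{\max(r,R)>k\}\big|.
\]

Test \eqref{M} with $\nabla(R-k)_+$. After Young's inequality, this gives
\[
\La\int\frac{P(R)-P(r)}{\wt\nu}(R-k)_+\le C\int_{\{R>k\}}\big(|\vg|^2+|(\nabla_xP)(R)|^2\big).
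\]
Use \eqref{Pb}, \eqref{e2}--\eqref{e4}, and $2(R-r)(R-k)_+\ge(R-k)_+^2-(r-k)_+^2$. At each time we obtain
\begin{equation}\label{Rr}
\|(R-k)_+\|_2^2\le CK^{\gamma-1}\|(r-k)_+\|_2^2+CK^{2\gamma}\La^{-1}m(k)^{1/2}+C_K\La^{-2}.
\end{equation}
For $k=K^{1/2}$, \eqref{mom} gives $\|(r-k)_+\|_2^2\le CK^{1-20\gamma}$. By \eqref{Rr} and Chebyshev's inequality,
\begin{equation}\label{m0}
m(k_0)\le CK^{-19\gamma},\qquad k_0:=K^{1/2}+1.
\end{equation}

Now let $k\ge k_0$ and $m=m(k)$. Apply \eqref{ent} with $G(s)=(s-k)_+$ and with $h$ vanishing for $s\le k$. Then $y_k=\int\vr h(r)$ satisfies $y_k(t_1)=0$ and $cK^{-1}\|(r-k)_+\|_2^2\le y_k\le C\|(r-k)_+\|_2^2$. We get
\[
\La y_k'+c\cD_k\le Cm^{1/2}\big(\|\mathbf V\|_4^2+\La\|\vw\|_4^2\big),\qquad\cD_k=\|\nabla(R-k)_+\|_2^2+\La\|(r-k)_+-(R-k)_+\|_2^2.
\]
By Lemma \ref{Lell} and \eqref{Xb}, the integral of $\|\mathbf V\|_4^2+\La\|\vw\|_4^2$ over any time interval of unit length is at most $CK^{2\gamma}$. For $K$ large we have $m\le|\Omega|/2$, so the Sobolev--Poincar\'e inequality gives $y_k\le C(m^{2/3}+\La^{-1})\cD_k$. Thus $y_k$ is damped at the rate $c(\La m^{2/3}+1)^{-1}\le1$, and
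\[
\sup_ty_k\le CK^{2\gamma}m^{1/2}(m^{2/3}+\La^{-1}).
\]
Together with \eqref{Rr}, this yields
\begin{equation}\label{rec}
\sup_{t\ge t_1}\big(\|(r-k)_+\|_2^2+\|(R-k)_+\|_2^2\big)\le\Gamma\big(m(k)+\La^{-3/2}\big)^{7/6},\qquad\Gamma=CK^{3\gamma}.
\end{equation}

Put $k_n=k_0+1-2^{-n}$ and $m_0=(2^{16}\Gamma)^{-6}$. Since $m_0=cK^{-18\gamma}$, \eqref{m0} gives $m(k_0)\le m_0$ for $K$ large. By \eqref{rec},
\[
m(k_{n+1})\le4^{n+1}\Gamma\big(m(k_n)+\La^{-3/2}\big)^{7/6}.
\]
By induction, $m(k_n)\le2^{-12n}m_0$ for all $n$ up to and including the first one for which $2^{-12n}m_0<\La^{-3/2}$. Hence $m(k_0+1)\le\La^{-3/2}$, and one more use of \eqref{rec} gives
\begin{equation}\label{tail}
\sup_{t\ge t_1}\|(r-k_0-1)_+\|_2\le C_K\La^{-7/8}.
\end{equation}

\subsection{Pointwise bound}

We have $P(r)\le CK^{\gamma/2}+C_K(r-k_0-1)_+$. Since $7/8>3/4$, \eqref{e6} and \eqref{tail} imply
\[
Q\le CK^{\gamma/2}+C_K\La^{-1/8}(1+Y^{1/2})\qquad\text{for }t\ge t_1.
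\]
Along the trajectories of $\tvu$, \eqref{req} reads
\begin{equation}\label{ode}
(\log r)^{\displaystyle\cdot}=\frac{Q-P(r)}{\wt\nu}-\vw\cdot\nabla\log\vr.
\end{equation}
For $1\le r\le K$ we have $P(r)\ge c(r^\gamma-1)$. So there is $C_1\ge1$, independent of $K$, such that the right--hand side of \eqref{ode} is at most $-1+C_K\La^{-1/8}(1+Y^{1/2})$ wherever $r\ge C_1K^{1/2}$. By \eqref{Xb}, the integral of this expression over any time interval is at most $1$. Therefore $r\le3C_1K^{1/2}$.

We now fix $K$, depending only on $M$, so large that $3C_1K^{1/2}<K$ and the earlier requirements are met. Then, for $\La$ large, all inequalities in \eqref{boot} are strict. By continuity, they hold on the whole interval of existence. From here on we write $C$ for $C_K$.

\subsection{Global existence}

Suppose the maximal existence time $T_*$ is smaller than $T$. In this subsection the constants may depend on $\La$ and $T_*$. We use the logarithmic inequality of Beale, Kato, and Majda \cite{BKM}, as in Huang, Li, and Xin \cite{HLX}.

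By \eqref{M} and the Helmholtz decomposition, $\|\nabla Q\|_4+\|\Curl\vW\|_4\le C\|\vg-\La\vw\|_4$. Also $\|\Div\vW\|_4\le C\|\nabla\tvt\|_{12}\|\nabla\vw\|_6$. By Lemma \ref{Lell} and \eqref{Xb},
\[
\chi:=2+\|Q\|_{W^{1,4}}+\|\vW\|_{W^{1,4}}+\|\nabla\tvt\|_{12}\in L^2(0,T_*).
\]
Hence $\|\Div\vw\|_\infty+\|\Curl\vw\|_\infty\le C\chi$, and $\tvr$ stays away from zero. Put $\xi=2+\|\nabla\tvr\|_4$. Then $\|\nabla^2\vw\|_4\le C(\chi+\xi)$ and
\[
\|\nabla\vw\|_\infty\le C(1+\|\Div\vw\|_\infty+\|\Curl\vw\|_\infty)\log(2+\|\nabla^2\vw\|_4)\le C\chi\log(\chi+\xi).
\]
The differentiated equation of continuity gives $\xi'\le C\chi\,\xi\log(\chi+\xi)$, so $\xi$ is bounded on $[0,T_*)$. Since $Q$ and $\vW$ are bounded in $H^1$, it follows that $\vw$ is bounded in $H^2$. So is $z$, by \eqref{e2}. This contradicts Lemma \ref{Lloc}. Thus the solution exists on $[0,T)$ and satisfies the pointwise bounds of Theorem \ref{T}.

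\section{Exponential decay}\label{S6}

\subsection{An entropy close to the $L^1$ norm}

Put $y=\cH+\La^{-3/2}X$ and $\cD_*=\cD+\La^{1/2}X$, so that $\cE\le\La^{-1/4}\cD_*$. By \eqref{H} and \eqref{Xin},
\begin{equation}\label{y}
\La y'+c\cD_*\le Cy.
\end{equation}
This bounds the growth of $y$ on the time scale $\La$, but gives no decay, because $C$ may be large. Note that once $y$ vanishes, it stays zero.

\begin{Lemma}\label{Lhalf}
There is $C_*$ with the following property, for all large $\La$. If $y(t_0)=N^2>0$, then $y$ stays above $N^2/2$ for a time at most $C_*\La$ after $t_0$, and during this time $y\le C_*N^2$.
\end{Lemma}

\begin{proof}
Let $\beta\in(0,1)$ be chosen later, and put $k=\beta N$. In this proof, $c$ and $C$ do not depend on $\beta$. Apply Lemma \ref{Lent} with
\[
G(s)=\frac{s-1}{k+|s-1|},\qquad h(s)=\int_1^s\frac{s-\tau}\tau\,G'(\tau)\,{\rm d}\tau.
\]
Then $G'(s)=k(k+|s-1|)^{-2}$, and
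\[
G'\le\frac1k,\qquad G'(s)(s-1)^2\le k,\qquad c|s-1|-Ck\le h(s)\le|s-1|\quad\text{on }(0,K].
\]
Set
\[
v=\frac{r-1}N,\qquad\psi=\frac{R-1}N,\qquad L=\operatorname{sgn}\psi\,\log\Big(1+\frac{|\psi|}\beta\Big),\qquad D=\frac{\cD_*}{N^2},\qquad\Psi=\frac1k\int\vr h(r)+\frac y{N^2}.
\]
We have $G'(R)|\nabla R|^2=k|\nabla L|^2$. Hence \eqref{ent}, \eqref{V}, and \eqref{y} give
\[
\La\Psi'+c(\|\nabla L\|_2^2+D)\le C+C\frac y{N^2}+C\beta^{-2}\La^{-1/4}D.
\]
The last term is absorbed when $\La$ is large in terms of $\beta$.

Initially $\Psi(t_0)\le C_2/\beta$. As long as $\Psi\le2C_2/\beta$, the lower bound on $h$ gives $\|v\|_1\le C$. Observe that
\begin{equation}\label{D}
\|\nabla\psi\|_2^2+\La\|v-\psi\|_2^2\le D,\qquad y/N^2\le C\|v\|_2^2+\La^{-2}D.
\end{equation}
By interpolation between $L^1$ and $H^1$, it follows that $y/N^2\le\alpha D+C_\alpha$ for any given $\alpha>0$, if $\La$ is large. Therefore
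\begin{equation}\label{Psi}
\La\Psi'+c_1(\|\nabla L\|_2^2+D)\le C_3,
\end{equation}
with $c_1,C_3$ independent of $\beta$. Put $D_0=(C_3+1)/c_1$. We claim that $\beta$ can be chosen so that, for large $\La$,
\begin{equation}\label{claim}
y\ge N^2/2\ \text{ and }\ \Psi\le2C_2/\beta\quad\Longrightarrow\quad\|\nabla L\|_2^2+D\ge D_0.
\end{equation}

Suppose that $D\le D_0$, since otherwise there is nothing to prove. By \eqref{D} and $\int\vr v=0$, we have
\[
\|\psi\|_2\ge c,\qquad\|\psi\|_6\le C,\qquad\Big|\int\vr\psi\Big|\le C\La^{-1/2}.
\]
The first two bounds give $\|\psi\|_1\ge c$. The third then shows that the positive and the negative part of $\psi$ both have integral at least $c$. Using the $L^6$ bound again, we find $\ell>0$, independent of $\beta$, such that both sets $\{\psi>\ell\}$ and $\{\psi<-\ell\}$ have measure at least $\ell$. On the first, $L\ge\log(1+\ell/\beta)$, and on the second, $L\le-\log(1+\ell/\beta)$. By Poincar\'e's inequality,
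\[
\|\nabla L\|_2^2\ge c\,\ell\log^2(1+\ell/\beta).
\]
This exceeds $D_0$ for $\beta$ small, which proves \eqref{claim}.

By \eqref{Psi}, \eqref{claim}, and continuity, $\La\Psi'\le-1$ as long as $y\ge N^2/2$. Since $0\le y/N^2\le\Psi$, the lemma holds with $C_*=C_2/\beta$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T}]
Existence, uniqueness, and the pointwise bounds have been shown. Iterating Lemma \ref{Lhalf} gives $y(t)\le Ce^{-ct/\La}$. By \eqref{Xin}, the same bound holds for $X(t)$ and for $\int_t^{t+1}Y$. Thus $Z\le Ce^{-ct/\La}$, and \eqref{main} follows from \eqref{e1} and \eqref{e2}.

Let $T=\infty$, and allow the constants to depend on $\La$. By \eqref{e1} and \eqref{e2}, $\|U\|_\infty\le CZ^{1/2}$. By \eqref{ws}, $\|\nabla\vw\|_6\le CZ^{1/3}$. Hence \eqref{e6} with $k=0$, \eqref{g}, and \eqref{e4} give
\[
\|Q\|_\infty\le C\big(Z^{1/3}(1+Y^{1/2})+Y^{1/2}\big).
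\]
So \eqref{ode} takes the form $(\log r)^{\displaystyle\cdot}+P(r)/\wt\nu=\phi$, where $\int_t^{t+1}\|\phi\|_\infty$ decays exponentially. Since $P(r)$ has the sign of $\log r$, the function $\log r$ is uniformly bounded. Then $P(r)/(\wt\nu\log r)\ge c$, and $\|\log r\|_\infty$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take the first solution as the observed one. The terms \eqref{nud} vanish on the second, which is therefore a strong solution of the synchronized system for every $\La$. If $\delta\La\le1$, then
\[
\La\|U_0\|_2=\La\|U_0-IU_0\|_2\le C\|U_0\|_{H^1}.
\]
So its data are of type (b), with a constant $M'$ depending only on $M$. Apply Theorem \ref{T} with $\La=\La_0(M')$ and $\delta_0=1/\La$. For solutions defined on $\mathbb R$, let the initial time tend to $-\infty$ in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Integrating \eqref{y} and using the decay of $y$, we get $\int_0^T\cD_*\le C\La$. By \eqref{wD}, and by Lemma \ref{Llay} for the initial layer, $\int_0^T\|\vw\|_2^2\le C/\La$. Since $\partial_t\sigma+\Div(\sigma\vu+\tvr\vw)=0$, we have
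\[
\ddt\int\sigma\varphi=\int\tvr\,\vw\cdot\nabla\varphi.
\]
The bound $\tvr\le C$ and the Cauchy--Schwarz inequality give \eqref{slow}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} A.~Apte, D.~Auroux, and M.~Ramaswamy. Observers for compressible Navier--Stokes equation. arXiv:1503.05259.

\bibitem{AOT} A.~Azouani, E.~Olson, and E.~S.~Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

\bibitem{BKM} J.~T.~Beale, T.~Kato, and A.~Majda. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BP} A.~Biswas and R.~Price. Continuous data assimilation for the three-dimensional Navier--Stokes equations. \emph{SIAM J. Math. Anal.} 53 (2021), 6697--6723.

\bibitem{Bo} L.~Boccardo. Some developments on Dirichlet problems with discontinuous coefficients. \emph{Boll. Unione Mat. Ital.} (9) 2 (2009), 285--297.

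\bibitem{CF} N.~Chaudhuri and E.~Feireisl. Navier--Stokes--Fourier system with Dirichlet boundary conditions. arXiv:2106.05315.

\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss. $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type. \emph{Mem. Amer. Math. Soc.} 166 (2003), no.~788.

\bibitem{Dr} J.~Droniou. Non-coercive linear elliptic problems. \emph{Potential Anal.} 17 (2002), 181--203.

\bibitem{FJT} A.~Farhat, M.~S.~Jolly, and E.~S.~Titi. Continuous data assimilation for the 2D B\'enard convection through velocity measurements alone. \emph{Phys. D} 303 (2015), 59--66.

\bibitem{F} E.~Feireisl. Data assimilation for the barotropic Navier--Stokes system. arXiv:2603.20440.

\bibitem{FGS} E.~Feireisl, P.~Gwiazda, and A.~\'Swierczewska-Gwiazda. On a system of equations arising in meteorology: Well-posedness and data assimilation. arXiv:2602.02328.

\bibitem{FN} E.~Feireisl and W.~Neves. Continuous data assimilation applied to the Rayleigh--B\'enard problem for compressible fluid flows. arXiv:2510.20316.

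\bibitem{FNo} E.~Feireisl and A.~Novotn\'y. Weak--strong uniqueness property for the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

\bibitem{GGK} J.~Giesselmann, M.~Gugat, and T.~Kunkel. Observer-based data assimilation for barotropic gas transport using distributed measurements. arXiv:2303.04045.

\bibitem{Ho} D.~Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HA} J.~E.~Hoke and R.~A.~Anthes. The initialization of numerical models by a dynamic-initialization technique. \emph{Mon. Weather Rev.} 104 (1976), 1551--1556.

\bibitem{HLX} X.~Huang, J.~Li, and Z.~Xin. Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.

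\bibitem{Li} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{St} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\end{thebibliography}

\end{document}
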